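\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathbf i}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\it Step #1.}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{An Elementary Proof of Almost Sure Central Limit Theorems\\
in Stochastic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

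\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the almost sure central limit theorem of
Torrisi and Leonardi for stabilizing functionals of a Poisson process. Its only
ingredients are $(i)$ the Mecke formula and $(ii)$ one covariance identity, obtained
by differentiating a power series. The same argument proves their abstract theorem
on the Poisson space, with three of its four summability conditions removed.
\end{abstract}

\section{Introduction}

Let $Z$ be a standard normal random variable. A sequence $\{F_n\}_{n\geq1}$ of real
random variables satisfies the almost sure central limit theorem (ASCLT) when, with
probability one,
\begin{equation}\label{eq:asclt}
\lim_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\frac{g(F_k)}{k}=\EE[g(Z)]
\quad\text{for all bounded continuous } g:\RR\to\RR.
\end{equation}
This property concerns the joint law of the sequence, so convergence in distribution
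is not enough for it: the constant sequence $F_n=Z$ is a counterexample.

The first ASCLTs, for sums of independent random variables, are in \cite{Br,Sc}.
Gaussian functionals were treated in \cite{BNT} by combining the Malliavin calculus
with a criterion of Ibragimov and Lifshits \cite{IL}. Torrisi and Leonardi \cite{TL}
carried that method to the Poisson space and obtained an ASCLT for stabilizing
functionals. Their proof needs a normal approximation for every difference
$(F_k-F_l)/\sqrt2$. It also draws on the Ornstein-Uhlenbeck estimates of \cite{LPS}
and on the stabilization estimates of \cite{LSY}.

A more direct way from the central limit theorem to the ASCLT is to bound the variance
of the average in \eqref{eq:asclt}. Chazottes, Collet and Schmitt \cite{CCS} used
Devroye's variance inequality to prove an ASCLT for dynamical systems. The work closest
to ours is that of Balan, Xia and Zheng \cite{BXZ} on a wave equation with L\'evy noise
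(see also \cite{BKS}). Following an idea from the Gaussian case, they bound the
covariance of $g(F_k)$ and $g(F_l)$ by means of the Clark-Ocone formula. They then
invoke a central limit theorem proved elsewhere by the Malliavin-Stein method.

In this paper we prove both general theorems of \cite{TL} from first principles,
including the underlying central limit theorem and the geometric estimates. Chaos
expansions, the Ornstein-Uhlenbeck generator, stochastic integrals, Stein's equation
and the criterion of \cite{IL} are not needed. Apart from standard probability theory,
the only result we quote is the Mecke formula.

The argument has three parts. First, a covariance identity for two coupled Poisson
processes gives the Poincar\'e inequality and the central limit theorem. Second, one
application of the Poincar\'e inequality to the whole logarithmic sum gives the ASCLT,
with no need for a rate of normal approximation. Third, a single $L^4$ bound on the
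differences of a stabilizing functional verifies all the hypotheses, and a change of
scale makes the constants in the exponents irrelevant.

Several of these ideas are borrowed. The passage to the ASCLT is that of
\cite{CCS,BXZ}, and it ends with a logarithmic version of a lemma of Davenport,
Erd\H{o}s and LeVeque \cite{DEL}. The covariance identity is classical, see \cite{HPS}
and \cite[Chapter 20]{LP}. Lemma \ref{le:clt} is a form of the second order Poincar\'e
inequality of \cite{LPS} (compare \cite[Lemma 5.4]{TL}), and we keep the strategy of
that paper. The treatment of sums of scores through the Mecke formula follows
\cite{LSY}; bounds in terms of $L^4$ norms of differences are also used in \cite{TY}.
Our contribution is the short route through these ideas and the weaker hypotheses of
Corollary \ref{cor:TL}.

Section \ref{sec:main} contains the statements. The ASCLT for stabilizing functionals
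and the abstract theorem of \cite{TL} are deduced from a general criterion in Sections
\ref{sec:stab} and \ref{sec:cor}, respectively. The criterion is proved in Section
\ref{sec:poisson}.

\section{Main results}\label{sec:main}

Let $\eta$ be a Poisson process on a measurable space $\XX$ with $\sigma$-finite
intensity measure $\mu$. We write $\varepsilon_x$ for the unit mass at $x$ and
$\|\cdot\|_r$ for the norm of $L^r(\PP)$. For $F=f(\eta)$ with $f$ measurable, set
\[
D_xF=D_xf(\eta):=f(\eta+\varepsilon_x)-f(\eta),\qquad D^2_{x,y}F:=D_y(D_xF).
\]
The Mecke formula \cite[Theorem 4.4]{LP} states that, for measurable $h\geq0$,
\begin{equation}\label{eq:mecke}
\EE\sum_{x_1,\ldots,x_j\in\eta}^{\neq}h(x_1,\ldots,x_j,\eta)
=\int_{\XX^j}\EE\,h(x_1,\ldots,x_j,\eta+\varepsilon_{x_1}+\cdots+\varepsilon_{x_j})\,
\mu^{\otimes j}(\dd\mathbf x),
\end{equation}
where the sum runs over $j$-tuples of distinct points of $\eta$. In particular, an
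almost sure property of $\eta$ is also an almost sure property of
$\eta+\varepsilon_y$, for $\mu$-a.e.\ $y$.

\subsection{An ASCLT for stabilizing functionals}

Take $\XX=\RR^d$ with the Lebesgue measure, and regard point configurations as sets.
Given a full-dimensional Borel set $\YY\subseteq\RR^d$ and measurable real-valued score
functions $\xi_n$, put $\eta_n:=n^{-1/d}\eta$ and
\[
H_n:=\sum_{x\in\eta_n\cap\YY}\xi_n(x,\eta_n\cap\YY),\qquad n\geq1.
\]
Below, $B(x,r)$ is the closed Euclidean ball and $\dd(x,K)$ is the distance from $x$
to $K$.

\begin{Definition}
The functionals $H_n$ are stabilizing if there are measurable maps $R_n$ with values
in $[0,\infty)$, a Borel set $K\subseteq\YY$, a number $p'\in(0,1]$ and positive
constants $C_{stab}$, $c_{stab}$, $\alpha_{stab}$, $C_{p'}$, $C_K$, $c_K$, $\alpha_K$
such that
\begin{align}
&\xi_n\big(x,(\nu\cup\{x\}\cup\cA)\cap B(x,R_n(x,\nu\cup\{x\}))\big)
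=\xi_n(x,\nu\cup\{x\}\cup\cA),\label{eq:radius}\\
&\PP\big(R_n(x,(\eta_n\cap\YY)\cup\{x\})\geq r\big)
\leq C_{stab}\exp\big(-c_{stab}(n^{1/d}r)^{\alpha_{stab}}\big),\label{eq:tail}\\
&\EE\big[|\xi_n(x,(\eta_n\cap\YY)\cup\{x\}\cup\cA)|^{4+p'}\big]\leq C_{p'},
\label{eq:moment}\\
&\PP\big(\xi_n(x,(\eta_n\cap\YY)\cup\{x\}\cup\cA)\neq0\big)
\leq C_K\exp\big(-c_K(n^{1/d}\dd(x,K))^{\alpha_K}\big)\label{eq:decay}
\end{align}
for all $n\geq1$, $x\in\YY$, $r\geq0$, all configurations $\nu$ in $\YY$ and all
$\cA\subset\YY$ of cardinality at most $7$.
\end{Definition}

Set $\alpha:=\min\{\alpha_{stab},\alpha_K\}$ and, for $\kappa>0$,
\[
I_n(\kappa):=n\int_\YY\exp\big(-\kappa\,n^{\alpha/d}\dd(x,K)^\alpha\big)\,\dd x.
\]

\begin{Theorem}\label{thm:stab}
Let the functionals $H_n$ be stabilizing, with $\sigma_n^2:=\Var(H_n)\in(0,\infty)$.
Suppose that $n^\tau=O(\sigma_n^2)$ and $I_n(\kappa)=O(n^\tau)$ for some
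$\tau,\kappa>0$. Then $F_n:=(H_n-\EE[H_n])/\sigma_n$, $n\geq1$, satisfies the ASCLT.
\end{Theorem}

Theorem 2.2 of \cite{TL} is this statement with $\tau\in(0,2)$ and
\[
\kappa=\frac{p''p'\min\{c_{stab},c_K\}}{2^{2\alpha+3}(4+p'')},\qquad p''\in(0,p').
\]
The applications in \cite{TL}, to nearest neighbor graphs, clique counts and
Poisson-Voronoi approximation, are obtained there by checking these hypotheses.

\subsection{An ASCLT for general Poisson functionals}

We return to an arbitrary $(\XX,\mu)$. For functionals $F,G$ of $\eta$ define, with
$0\cdot\infty=0$,
\begin{gather*}
\beta(F)^2:=\int_\XX\Big(\int_\XX\|D^2_{x,y}F\|_4
\big(\|D_xF\|_4+\|D^2_{x,y}F\|_4\big)\,\mu(\dd x)\Big)^2\mu(\dd y),\\
\gamma(F):=\int_\XX\EE[|D_xF|^3]\,\mu(\dd x),\qquad
\theta(F,G):=\int_\XX\|D_xF\|_2\|D_xG\|_2\,\mu(\dd x).
\end{gather*}

\begin{Theorem}\label{thm:abstract}
Let $F_n$, $n\geq1$, be functionals of $\eta$ with mean $0$ and variance $1$. Suppose
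that
\begin{equation}\label{hyp:clt}
\lim_{n\to\infty}\beta(F_n)=\lim_{n\to\infty}\gamma(F_n)=0
\end{equation}
and
\begin{equation}\label{hyp:series}
\sum_{n\geq2}\frac1{n(\log n)^3}\sum_{l=1}^n\sum_{k=1}^l\frac{\theta(F_k,F_l)}{kl}
<\infty.
\end{equation}
Then $\{F_n\}_{n\geq1}$ satisfies the ASCLT.
\end{Theorem}

To compare this with \cite{TL}, let $H_n$ be any functionals of $\eta$ with
$\sigma_n^2:=\Var(H_n)\in(0,\infty)$. For $p,q>0$ put
\[
u_n(x):=\PP(D_xH_n\neq0)^{p/(4(4+p))},\qquad
v_n(x,y):=\PP(D^2_{x,y}H_n\neq0)^{q/(4(4+q))}
\]
and
\begin{gather*}
\mathbf\Gamma_1(H_n)^2:=\frac1{\sigma_n^4}\int_\XX\Big[
\Big(\int_\XX v_n(x,y)\,\mu(\dd x)\Big)^2
+\Big(\int_\XX v_n(x,y)^2\,\mu(\dd x)\Big)^2\Big]\mu(\dd y),\\
\mathbf\Gamma_2(H_n):=\frac1{\sigma_n^3}\int_\XX\PP(D_xH_n\neq0)^{(1+p)/(4+p)}\mu(\dd x),
\qquad
\mathbf\Theta(H_k,H_l):=\frac1{\sigma_k\sigma_l}\int_\XX u_ku_l\,\dd\mu.
\end{gather*}

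\begin{Corollary}\label{cor:TL}
Suppose that $\EE[|D_xH_n|^{4+p}]$ and $\EE[|D^2_{x,y}H_n|^{4+q}]$ are bounded by a
constant, for all $n$ and almost all $x$ and $(x,y)$. Suppose also that
$\mathbf\Gamma_1(H_n)\to0$, $\mathbf\Gamma_2(H_n)\to0$, and that \eqref{hyp:series}
holds with $\mathbf\Theta(H_k,H_l)$ in place of $\theta(F_k,F_l)$. Then
$F_n:=(H_n-\EE[H_n])/\sigma_n$, $n\geq1$, satisfies the ASCLT.
\end{Corollary}

Theorem 2.6 of \cite{TL} reaches the same conclusion under these assumptions and three
further summability conditions.

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

In this section the hypotheses of Theorem \ref{thm:stab} are in force. The positive
constants $C$ and $c$ do not depend on $n$ or on any point, and their values may change.

It is convenient to work at unit intensity. For fixed $n$, put $W:=n^{1/d}\YY$ and
$\delta(x):=\dd(x,n^{1/d}K)$. For $x\in W$ define
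\[
\xi(x,\nu):=\xi_n\big(n^{-1/d}x,\,n^{-1/d}(\nu\cup\{x\})\cap\YY\big),\qquad
R(x):=n^{1/d}R_n\big(n^{-1/d}x,(\eta_n\cap\YY)\cup\{n^{-1/d}x\}\big),
\]
and let $\xi(x,\nu):=0$ for $x\notin W$. Then
\[
H_n=\sum_{x\in\eta}\xi(x,\eta),\qquad I_n(c)=\int_W\ee^{-c\delta(x)^\alpha}\,\dd x.
\]

\subsection{Preliminary lemmas}

The first lemma spares us from keeping track of $c$.

\begin{Lemma}\label{le:scale}
$I_n(c)=O(n^\tau)$ for every $c>0$.
\end{Lemma}
\pf Choose $\lambda\in(0,1]$ with $\kappa\lambda^{\alpha/d}\leq c$. For
$n\geq1/\lambda$, the integer $m:=\lfloor\lambda n\rfloor$ satisfies
$m\geq\lambda n/2$ and $\kappa m^{\alpha/d}\leq cn^{\alpha/d}$. Hence
$I_n(c)\leq(n/m)I_m(\kappa)=O(n^\tau)$. \eop

\begin{Lemma}\label{le:sum}
Let $h$ and $u:\RR^d\to[0,1]$ be measurable. Suppose that
$\|h(x,\eta\cup\cA)\|_4\leq u(x)$ for all $x$ and all sets $\cA$ with at most $4$
points. Then
\[
\Big\|\sum_{x\in\eta}|h(x,\eta)|\Big\|_4\leq2\Big(1+\int_{\RR^d}u(x)\,\dd x\Big).
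\]
\end{Lemma}
\pf Expand the fourth power of the sum, and group the quadruples of points according to
which coordinates coincide. There are $15$ patterns. By \eqref{eq:mecke} and H\"older's
inequality, a pattern with $j\leq4$ distinct points, of multiplicities
$m_1,\ldots,m_j$, contributes
\[
\int_{(\RR^d)^j}\EE\prod_{i=1}^j|h(x_i,\eta\cup\{x_1,\ldots,x_j\})|^{m_i}\,\dd\mathbf x
\leq\prod_{i=1}^j\int_{\RR^d}u(x)^{m_i}\,\dd x
\leq\Big(1+\int_{\RR^d}u(x)\,\dd x\Big)^4.
\]
Since $15\leq2^4$, the claim follows. \eop

The next lemma contains all the geometry that we need.

\begin{Lemma}\label{le:diff}
There are $C,c>0$ such that, with $w_n(y):=\mathbf 1_W(y)\ee^{-c\delta(y)^\alpha}$, for
all large $n$ and all $y\neq z$,
\[
\|D_yH_n\|_4\leq Cw_n(y),\qquad
\|D^2_{y,z}H_n\|_4\leq Cw_n(y)\,\ee^{-c|y-z|^\alpha}.
\]
\end{Lemma}
\pf For $S=\emptyset$, $\{y\}$ or $\{y,z\}$, let $D_S$ be the identity, $D_y$ or
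$D^2_{y,z}$, respectively, acting on the configuration. Let $\rho(x,S)$ be the largest
of $\delta(x)$ and the distances from $x$ to the points of $S$.

\step{1: One score} We claim that, for every set $\cA$ with $|\cA|+|S|\leq7$,
\begin{equation}\label{eq:score}
\|D_S\xi(x,\eta\cup\cA)\|_4\leq C\,\mathbf 1_W(x)\,\ee^{-c\rho(x,S)^\alpha}.
\end{equation}
Let $x\in W$. The variable $X:=D_S\xi(x,\eta\cup\cA)$ is a signed sum of the scores
$\xi(x,\eta\cup\cA\cup S')$, $S'\subseteq S$. So $\|X\|_{4+p'}\leq C$ by
\eqref{eq:moment}. It vanishes if all these scores vanish. It also vanishes if a point
of $S$ lies at distance greater than $R(x)$ from $x$, because the scores then cancel in
pairs by \eqref{eq:radius}. Using \eqref{eq:decay} when $\rho(x,S)=\delta(x)$ and
\eqref{eq:tail} otherwise, we get
\[
\PP(X\neq0)\leq C\ee^{-c\rho(x,S)^\alpha}.
\]
Here we used that $r^{\alpha'}\geq r^\alpha-1$ for $r\geq0$ and $\alpha'\geq\alpha$.
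Now \eqref{eq:score} follows from H\"older's inequality
\begin{equation}\label{eq:holder}
\|X\|_r\leq\|X\|_s\,\PP(X\neq0)^{1/r-1/s},\qquad 1\leq r<s.
\end{equation}

\step{2: The sum of the scores} By \eqref{eq:score} with $S=\emptyset$ and Lemmas
\ref{le:scale} and \ref{le:sum}, the sum $\sum_{x\in\eta}|\xi(x,\eta\cup\cA)|$ is a.s.\
finite when $n$ is large and $|\cA|\leq2$. So, for $S=\{y\}$ or $\{y,z\}$, we may
separate the points of $\eta$ from the added points:
\begin{equation}\label{eq:split}
D_SH_n=\sum_{x\in\eta}D_S\xi(x,\eta)+\sum_{x\in S}D_{S\setminus\{x\}}\xi(x,\eta)
\quad\text{a.s.}
\end{equation}
Put $m:=\delta(y)$ if $S=\{y\}$, and $m:=\max\{\delta(y),|y-z|\}$ if $S=\{y,z\}$. For
every $x$ we have $|x-y|\leq\rho(x,S)$ and, by the triangle inequality,
$m\leq2\rho(x,S)$. Thus, with $c':=c/2^{\alpha+1}$, the right-hand side of
\eqref{eq:score} is at most
\[
C\ee^{-c'm^\alpha}\,\ee^{-c'|x-y|^\alpha}.
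\]
Apply Lemma \ref{le:sum} with $u(x)=\ee^{-c'|x-y|^\alpha}$, whose integral is finite
and independent of $y$. It shows that the first sum in \eqref{eq:split} has $L^4$ norm
at most $C\ee^{-c'm^\alpha}$. The second sum has at most two terms. They obey the same
bound by \eqref{eq:score}, since $\rho(x,S\setminus\{x\})=\rho(x,S)$. Finally,
$D_SH_n=0$ if $y\notin W$. This gives both inequalities, with the constant $c'/2$ in
the exponents. \eop

\subsection{Proof of Theorem \ref{thm:stab}}

We check the conditions of Theorem \ref{thm:abstract}. By the hypotheses and Lemma
\ref{le:scale}, there is $n_0$ such that, for $n\geq n_0$, Lemma \ref{le:diff} applies
and
\[
\sigma_n^2\geq cn^\tau,\qquad\int_{\RR^d}w_n\leq Cn^\tau,\qquad 0\leq w_n\leq1.
\]

\step{1: Condition \eqref{hyp:clt}} By Lemma \ref{le:diff}, the inner integral in
$\beta(F_n)^2$ is at most $C\sigma_n^{-2}w_n(y)$. Hence
\[
\beta(F_n)^2\leq\frac C{\sigma_n^4}\int_{\RR^d}w_n^2\leq Cn^{-\tau},\qquad
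\gamma(F_n)\leq\frac C{\sigma_n^3}\int_{\RR^d}w_n^3\leq Cn^{-\tau/2}.
\]

\step{2: Condition \eqref{hyp:series}} For $n_0\leq k\leq l$,
\[
\theta(F_k,F_l)\leq\frac C{\sigma_k\sigma_l}\int_{\RR^d}w_k\leq C(k/l)^{\tau/2}.
\]
Finitely many terms do not affect \eqref{eq:asclt}, so we may replace $F_k$ by
$F_{n_0}$ for $k<n_0$. The last bound then holds for all $k\leq l$, with a larger $C$.
Since $\sum_{k\leq l}k^{\tau/2-1}\leq Cl^{\tau/2}$, the double sum in
\eqref{hyp:series} is at most $C\log n$, and the series converges. \eop

\section{Proof of Corollary \ref{cor:TL}}\label{sec:cor}

By \eqref{eq:holder} and the moment assumptions, for almost all $x$ and $(x,y)$,
\[
\|D_xH_n\|_4\leq Cu_n(x),\quad\|D^2_{x,y}H_n\|_4\leq Cv_n(x,y),\quad
\EE[|D_xH_n|^3]\leq C\,\PP(D_xH_n\neq0)^{(1+p)/(4+p)}.
\]
As $u_n\leq1$, it follows that $\beta(F_n)\leq C\mathbf\Gamma_1(H_n)$,
$\gamma(F_n)\leq C\mathbf\Gamma_2(H_n)$ and
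$\theta(F_k,F_l)\leq C\mathbf\Theta(H_k,H_l)$. So Theorem \ref{thm:abstract} applies.
\eop

\section{Proof of Theorem \ref{thm:abstract}}\label{sec:poisson}

\subsection{A covariance identity}

Write $F\in\Dom(D)$ if $F=f(\eta)$ is square integrable and $\theta(F,F)<\infty$. For
$t\in[0,1]$, let $\EE_t$ denote expectation with respect to independent Poisson
processes $\zeta_0,\zeta_1,\zeta_2$ with intensities $t\mu$, $(1-t)\mu$, $(1-t)\mu$. Put
\[
\eta':=\zeta_0+\zeta_1,\qquad\eta'':=\zeta_0+\zeta_2.
\]
Each of $\eta',\eta''$ has the law of $\eta$. They are independent for $t=0$ and equal
for $t=1$.

\begin{Lemma}\label{le:cov}
For $F=f(\eta)$ and $G=g(\eta)$ in $\Dom(D)$,
\begin{equation}\label{eq:cov}
\EE[FG]-\EE[F]\EE[G]=\int_0^1\EE_t\int_\XX D_xf(\eta')D_xg(\eta'')\,\mu(\dd x)\,\dd t.
\end{equation}
Consequently, every integrable functional $F$ of $\eta$ satisfies the Poincar\'e
inequality
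\begin{equation}\label{eq:poincare}
\Var(F)\leq\int_\XX\EE[(D_xF)^2]\,\mu(\dd x).
\end{equation}
\end{Lemma}
\pf Suppose first that $f,g$ are bounded and depend only on the points in a set of
finite measure. We may then assume $\mu(\XX)<\infty$. For a Poisson process $\pi_s$ of
intensity $s\mu$ and bounded $h$,
\[
\EE[h(\pi_s)]=\ee^{-s\mu(\XX)}\sum_{j\geq0}\frac{s^j}{j!}\int_{\XX^j}
h(\varepsilon_{x_1}+\cdots+\varepsilon_{x_j})\,\mu^{\otimes j}(\dd\mathbf x).
\]
Termwise differentiation shows that the derivative in $s$ is
$\int_\XX\EE[D_xh(\pi_s)]\,\mu(\dd x)$. The function
$\Phi(t):=\EE_t[f(\eta')g(\eta'')]$ is given by a triple series of this kind.
Differentiating in each of the three intensities, with $f$ evaluated at $\eta'$ and $g$
at $\eta''$, we find
\[
\Phi'(t)=\int_\XX\EE_t\big[(f+D_xf)(g+D_xg)-fg-(D_xf)g-fD_xg\big]\mu(\dd x)
=\int_\XX\EE_t[D_xf\,D_xg]\,\mu(\dd x).
\]
Integration over $[0,1]$ gives \eqref{eq:cov}.

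By the Cauchy-Schwarz inequality, both sides of \eqref{eq:cov} are continuous bilinear
forms for the norm $(\|F\|_2^2+\theta(F,F))^{1/2}$. So it is enough to show that the
functionals just considered are dense in $\Dom(D)$. Truncation at levels $\pm M$ does
not increase $|F|$ or $|D_xF|$, so by dominated convergence we may assume $f$ bounded.
Take sets $B_m\uparrow\XX$ of finite measure and put
$f_m(\nu):=\EE[f(\nu|_{B_m}+\eta|_{\XX\setminus B_m})]$. Then
\[
f_m(\eta)=\EE\big[F\,\big|\,\eta|_{B_m}\big],\qquad
D_xf_m(\eta)=\mathbf 1_{B_m}(x)\,\EE\big[D_xF\,\big|\,\eta|_{B_m}\big].
\]
By martingale convergence these tend in $L^2(\PP)$ to $F$ and $D_xF$. Since
$\|D_xf_m(\eta)\|_2\leq\|D_xF\|_2$, dominated convergence in $x$ proves the density.

For $F\in\Dom(D)$, \eqref{eq:poincare} follows from \eqref{eq:cov} and the
Cauchy-Schwarz inequality. For integrable $F$ with $\theta(F,F)<\infty$, apply it to
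the truncations of $F$ and use Fatou's lemma. \eop

\subsection{Preliminary lemmas}

\begin{Lemma}\label{le:clt}
If $F\in\Dom(D)$ has mean $0$ and variance $1$, then
\[
\big|\EE[\ee^{\ii sF}]-\ee^{-s^2/2}\big|\leq2s^2\beta(F)+|s|^3\gamma(F),\qquad s\in\RR.
\]
\end{Lemma}
\pf Write $F=f(\eta)$ and $\varphi(s):=\EE[\ee^{\ii sF}]$, and consider the integrable
random variable
\[
T:=\int_\XX D_xf(\eta')D_xf(\eta'')\,\mu(\dd x).
\]
By \eqref{eq:cov}, $\int_0^1\EE_t[T]\,\dd t=1$.

\step{1: The variance of $T$} View $(\zeta_0,\zeta_1,\zeta_2)$ as one Poisson process
on $\XX\times\{0,1,2\}$, and add a point $y$ to one of the $\zeta_i$. For almost every
$y$, the integral defining $T$ is still a.s.\ absolutely convergent, by the remark
after \eqref{eq:mecke}. One or both factors of the integrand change, the first by
$D^2_{x,y}f(\eta')$ and the second by $D^2_{x,y}f(\eta'')$. The change in their product
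therefore has $L^2$ norm at most
\[
2\|D_xF\|_4\|D^2_{x,y}F\|_4+\|D^2_{x,y}F\|_4^2.
\]
The three intensities add up to $(2-t)\mu\leq2\mu$. So Minkowski's inequality and
\eqref{eq:poincare} give $\EE_t[(T-\EE_t[T])^2]\leq8\beta(F)^2$, whence
\begin{equation}\label{eq:T}
\big|\EE_t[\ee^{\ii sf(\eta')}T]-\varphi(s)\EE_t[T]\big|\leq3\beta(F).
\end{equation}

\step{2: A differential inequality for $\varphi$} By Taylor's formula,
\[
\big|D_x(\ee^{\ii sf})(\eta')-\ii s\,\ee^{\ii sf(\eta')}D_xf(\eta')\big|
\leq\tfrac12s^2|D_xf(\eta')|^2.
\]
By H\"older's inequality, $\EE_t[|D_xf(\eta')|^2|D_xf(\eta'')|]\leq\EE[|D_xF|^3]$.
Together with \eqref{eq:T}, these bounds yield
\[
\Big|\EE_t\int_\XX D_x(\ee^{\ii sf})(\eta')D_xf(\eta'')\,\mu(\dd x)
-\ii s\varphi(s)\EE_t[T]\Big|\leq3|s|\beta(F)+\tfrac12s^2\gamma(F).
\]
Integrate over $t$, and apply \eqref{eq:cov} to $F$ and the real and imaginary parts of
$\ee^{\ii sF}$, which belong to $\Dom(D)$. We obtain
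\[
|\varphi'(s)+s\varphi(s)|=\big|\EE[F\ee^{\ii sF}]-\ii s\varphi(s)\big|
\leq3|s|\beta(F)+\tfrac12s^2\gamma(F).
\]
The claim follows because
$\varphi(s)-\ee^{-s^2/2}=\int_0^s\ee^{(r^2-s^2)/2}(\varphi'(r)+r\varphi(r))\,\dd r$.
\eop

The last lemma is deterministic.

\begin{Lemma}\label{le:path}
Let $s_n:=\sum_{k=1}^ny_k/k$, where $|y_k|\leq1$. If
$\sum_{n\geq2}s_n^2/(n(\log n)^3)<\infty$, then $s_n/\log n\to0$.
\end{Lemma}
\pf Let $\epsilon>0$, and let $n\geq2$ be such that $|s_n|\geq2\epsilon\log n$. For
$n\leq m\leq n^{1+\epsilon}$ we have $|s_m-s_n|\leq\log(m/n)\leq\epsilon\log n$, so
$|s_m|\geq\epsilon(1+\epsilon)^{-1}\log m$. Therefore
\[
\sum_{n\leq m\leq n^{1+\epsilon}}\frac{s_m^2}{m(\log m)^3}
\geq\frac{\epsilon^2}{(1+\epsilon)^2}\int_n^{n^{1+\epsilon}}\frac{\dd x}{x\log x}
=\frac{\epsilon^2\log(1+\epsilon)}{(1+\epsilon)^2}.
\]
As the series converges, there are only finitely many such $n$. \eop

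\subsection{Proof of Theorem \ref{thm:abstract}}

Condition \eqref{hyp:series} implies $\theta(F_n,F_n)<\infty$, so $F_n\in\Dom(D)$. By
\eqref{hyp:clt}, Lemma \ref{le:clt} and L\'evy's continuity theorem, $F_n$ converges in
law to $Z$.

Let $g:\RR\to[0,1]$ be Lipschitz with constant $L$, and put
\[
S_n:=\sum_{k=1}^n\frac{g(F_k)-\EE[g(F_k)]}{k}.
\]
Then $|D_xS_n|\leq L\sum_{k\leq n}|D_xF_k|/k$. So \eqref{eq:poincare} and the
Cauchy-Schwarz inequality give
\[
\EE[S_n^2]\leq L^2\sum_{k,l=1}^n\frac{\theta(F_k,F_l)}{kl}
\leq2L^2\sum_{l=1}^n\sum_{k=1}^l\frac{\theta(F_k,F_l)}{kl}.
\]
By \eqref{hyp:series}, the series $\sum_{n\geq2}S_n^2/(n(\log n)^3)$ has finite mean
and hence converges a.s. Lemma \ref{le:path} gives $S_n/\log n\to0$ a.s. Since
$\EE[g(F_k)]\to\EE[g(Z)]$, the limit in \eqref{eq:asclt} holds a.s.\ for this $g$.

Apply this to the countably many functions that equal $1$ on $(-\infty,a]$, equal $0$
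on $[b,\infty)$ and are affine on $[a,b]$, with $a<b$ rational. It follows that,
outside a single null set, the distribution functions of the measures
$(\log n)^{-1}\sum_{k\leq n}k^{-1}\varepsilon_{F_k}$ converge pointwise to that of $Z$.
The total masses of these measures tend to $1$, so they converge weakly to the law of
$Z$. This is \eqref{eq:asclt}. \eop

\end{document}
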